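# Relaxing QU-Resolution Revisited: Short Proofs of Two Alternation-Based Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of Chen's two main results on the proof system ensemble *relaxing QU-res*: the exponential separation of its tree-like and general versions, and the exponential lower bound for the general version. Both are proved for the original sentences. The separation is obtained, with the original bound, by a direct induction that needs no prover-delayer game. The general lower bound is obtained from a single lemma on quantifier strings, which also determines the exact number of axioms needed.

## 1 Introduction

**Background.** A proof system for quantified Boolean formulas (QBFs) may need long proofs for purely propositional reasons. In order to discount such lower bounds, Chen [7] introduced *proof system ensembles*, whose proofs are checked with oracles from the polynomial hierarchy. His principal example is *relaxing QU-res*. For each $t\ge2$, it strengthens QU-resolution [9, 11] with a set $H(\Phi,\Pi_t)$ of axioms, each of which is certified by a false sentence having a $\Pi_t$ prefix. Chen proved two main results about this ensemble.

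The first is that certain sentences $\Phi_n$ have QU-resolution proofs of linear size, but need size $\Omega(2^n)$ in tree-like relaxing QU-res. The proof [7, Sections 5 and 6] extends the prover-delayer game of Pudlák and Impagliazzo [10]. It introduces *semicompletions* of assignments, shows that the axiom sets are closed under them, and proves that delayer strategies give lower bounds. It then builds a strategy from *normal* and *funny* assignments, and verifies five conditions by case analysis. Other methods for tree-like QBF proofs include the game of Beyersdorff, Chew and Sreenivasaiah [3] and the strategy-size bound of Beyersdorff and Hinde [4]; these are formulated for proofs without the additional axioms.

The second result is that certain sentences $\Theta_n$, which concern a sum modulo 3, need size $\Omega(2^n)$ in relaxing QU-res. The proof [7, Section 7] shows that each axiom mentions a late variable, shows separately that each axiom skips at most one earlier variable, and then counts. Beyersdorff, Hinde and Pich [5] later gave an exponential lower bound for a different family. Their sentences have the advantage of being clausal, but their argument relies on the hardness of the pigeonhole principle for resolution.

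**Contributions.** We reprove both of Chen's results from the definitions, invoking no earlier theorem. Set $r=\lceil t/2\rceil-1$.

- Each tree-like proof of $\Phi_n$ from $H(\Phi_n,\Pi_t)$ has at least $2^{n-r}$ leaves (Section 4), which is the bound given by Chen's argument. The sentence $\Phi_n$ is arranged in levels. We consider a lowest node of the proof that belongs, in a suitable sense, to level $i$, and show that it has two children, each leading to a node of level $i+1$. There are no semicompletions or scores, and there is no family of positions whose closure properties must be checked.

- Each proof of $\Theta_n$ from $H(\Theta_n,\Pi_t)$ uses at least $2^{n-r}$ axioms (Section 5). The point is that the quantifiers of a sentence certifying an axiom must alternate strictly, so that at most $r$ of them are existential. This observation replaces both of Chen's lemmas on axioms. The resulting bound is four times his, and is optimal.

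Several ingredients are taken from [7]: the sentences, their linear-size proofs, the graph-based view of proofs, and the method of counting sinks by following an assignment through the graph. So is the observation that the existential player wins $\Phi_n$ if she sees one universal move too early; the assignments of Section 4 are pared-down versions of Chen's normal and funny ones. Counting leaves by finding successive branch points is the principle behind the game of [10], and the passage to a lowest suitable node resembles round-based strategy extraction [4, 8].

The proofs of two routine upper bounds appear in the appendix.

## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$ and $\oplus$ for addition modulo 2. An *assignment* is a partial map from variables to $\{0,1\}$. Two assignments *agree* if they are equal wherever both are defined. When $z\notin\mathrm{dom}(a)$, we write $a[z\to c]$ for the extension of $a$ that sends $z$ to $c$.

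**Clauses.** A clause has at most one literal on each variable. We identify a clause with the assignment to its variables that falsifies it. In particular, the empty clause is the empty assignment.

**Quantified Boolean circuits.** A *QBC*, or *sentence*, $\vec P:\phi$ consists of a quantifier prefix $\vec P$ and a Boolean circuit $\phi$ on its variables. An existential and a universal player set their respective variables in the order of $\vec P$. The sentence is true exactly when the existential player can ensure that $\phi$ is satisfied.

**Quantifier prefixes.** A *block* is a maximal run of equally quantified variables. For a set $S$ of variables, $S\preceq y$ means that no member of $S$ lies in a later block than $y$. In the sentences $\Phi_n$ and $\Theta_n$, each $\forall$-variable $y$ is a block by itself, so $S\preceq y$ just says that no member of $S$ comes after $y$.

A prefix is $\Pi_t$ if its string of quantifiers matches $\forall^*\exists^*\forall^*\cdots$, with $t$ starred symbols. Throughout, we fix $t\ge2$ and put
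$$r=\lceil t/2\rceil-1 .$$
If the quantifier string of a $\Pi_t$ prefix has $(\exists\forall)^s$ as a subsequence, then $2s+1\le t$, and so $s\le r$. This is the only property of $\Pi_t$ prefixes that the lower bounds use.

## 3 Relaxing QU-resolution

### 3.1 Rules and axioms

We recall the definitions of [7]. Let $\Phi$ be a QBC and let $H$ be a set of clauses. A *QU-resolution proof from $H$* is a sequence of clauses, each of which belongs to $H$ or is derived from specified earlier clauses by one of two rules.

- *Resolution:* from $C\vee z$ and $D\vee\neg z$, derive the clause $C\vee D$. The variable $z$ may have either quantifier.
- *$\forall$-elimination:* from $C\vee y$ or $C\vee\neg y$, derive $C$, provided that $y$ is a $\forall$-variable and $\mathrm{vars}(C)\preceq y$.

The *size* of a proof is its number of clauses. A *falsity proof* is one that ends with the empty clause.

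For an assignment $a$, the sentence $\Phi[a]$ is formed by substituting $a$ into the circuit, deleting $\mathrm{dom}(a)$ from the prefix, and making existential each remaining $\forall$-variable $y$ for which $\mathrm{dom}(a)\preceq y$ fails. A *relaxation* of a sentence is formed by reordering its prefix so that each $\forall$-variable that preceded an $\exists$-variable still does so. We define
$$H(\Phi,\Pi_t)=\{\,a \mid \Phi[a]\text{ has a false relaxation with a }\Pi_t\text{ prefix}\,\}.$$
If the circuit of $\Phi$ is a conjunction of clauses, then these clauses lie in $H(\Phi,\Pi_t)$: each makes the circuit identically false, and moving all $\forall$-variables to the front gives a $\Pi_2$ relaxation.

*Relaxing QU-res* has one proof system for each $t\ge2$, whose proofs of $\Phi$ are the falsity proofs from $H(\Phi,\Pi_t)$. It *requires proofs of size $\Omega(2^n)$* on a sequence of sentences if each of these systems does; the implied constant may depend on $t$.

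### 3.2 Proofs as graphs

The graph $G(\pi)$ of a falsity proof $\pi$ has a node for each clause occurrence, labelled with the corresponding assignment. Edges lead from a node to its premises, which we call its *children*. The *root* is the final node, and each node counts as its own descendant. A node with label $a$ is of one of three kinds.

- A *sink* has no children, and $a\in H$.
- An *elimination node* has one child, labelled $a[y\to c]$, where $y$ is a $\forall$-variable with $\mathrm{dom}(a)\preceq y$.
- A *resolution node* on a variable $z\notin\mathrm{dom}(a)$ has two children, labelled with restrictions of $a[z\to0]$ and of $a[z\to1]$, respectively.

*Tree-like relaxing QU-res* admits only those proofs $\pi$ for which $G(\pi)$ is a tree.

Both lower bounds use the following walk through the graph.

**Lemma 3.1.** *Suppose that the label of a node agrees with an assignment $f$. Then the node has a descendant $v$ whose label $a$ agrees with $f$, and such that either $v$ is a sink or $\mathrm{dom}(a)\preceq y$ for some $\forall$-variable $y\in\mathrm{dom}(f)$.*

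**Proof.** Move to a child whose label agrees with $f$, for as long as there is one. There is one at each resolution node, and at each node that eliminates a variable outside $\mathrm{dom}(f)$. So the walk stops at a sink or at a node that eliminates a variable of $\mathrm{dom}(f)$. $\Box$

## 4 Separating tree-like from general *relaxing QU-res*

Chen's sentence $\Phi_n$ has the prefix
$$\exists X_0\;\exists X_1'\,\forall y_1\,\exists X_1\;\cdots\;\exists X_n'\,\forall y_n\,\exists X_n,$$
where $X_h=\{x_{h,j,k}\mid j,k\in\{0,1\}\}$ and $X'_h=\{x'_{h,j,k}\mid j,k\in\{0,1\}\}$. The first index of a variable is its *level*. The circuit is the conjunction of the following clauses, for $h\in[n]$ and $j,k,l\in\{0,1\}$:
$$
\begin{array}{ll}
(B) & \neg x_{0,j,k}\qquad\text{and}\qquad x_{n,j,0}\vee x_{n,j,1},\\[2pt]
(C_h) & (x'_{h,0,k}\wedge x'_{h,1,l})\rightarrow(x_{h-1,j,0}\vee x_{h-1,j,1}),\\[2pt]
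(T_h) & ((y_h=j)\wedge x_{h,j,k})\rightarrow x'_{h,j,k}.
\end{array}
$$
The use of variables in pairs, indexed by $k$, goes back to separations for propositional resolution (see [1, 2, 6]).

**Proposition 4.1.** *The sentences $\Phi_n$ have QU-resolution falsity proofs of size $O(n)$ from their own clauses, and hence from $H(\Phi_n,\Pi_t)$.*

The derivation is given in Appendix A. For the lower bound, we attach the following assignments to a word $w\in\{0,1\}^i$, where $0\le i\le n$.

- The assignment $\rho_w$ is defined on the $\exists$-variables of levels $0,\dots,i$. It is $0$ on $X_0$, and for $h\in[i]$ it gives $x_{h,j,k}$ and $x'_{h,j,k}$ the value $j\oplus w_h$.

- For $i\ge1$ and $c\in\{0,1\}$, the assignment $\sigma_{w,c}$ is defined on $y_i$ and on all $\exists$-variables. It equals $\rho_w$ on the $\exists$-variables before $y_i$. It gives $y_i$ the value $1-w_i$. It gives each $x_{h,j,k}$ and each $x'_{h,j,k}$ that comes after $y_i$ the value $k\oplus c$.

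Intuitively, $\rho_w$ obliges the universal player to answer $y_h=w_h$ at each level, and $\sigma_{w,c}$ shows how he loses after a wrong answer at level $i$.

**Lemma 4.2.** *Each $\sigma_{w,c}$ makes a literal true in every clause of $\Phi_n$.*

**Proof.** Let $i=|w|$. The assignment is $0$ on $X_0$, and it satisfies $x_{h,j,0}\vee x_{h,j,1}$ whenever $h\ge i$. This handles $(B)$, and $(C_h)$ for $h>i$. For $h\le i$, both variables $x'_{h,w_h,k}$ are $0$, which handles $(C_h)$. For $h\ne i$, we have $x_{h,j,k}=x'_{h,j,k}$, which handles $(T_h)$. In $(T_i)$, we have $y_i\ne j$ if $j=w_i$, and $x'_{i,j,k}=1$ otherwise. $\Box$

Fix a falsity proof $\pi$ of $\Phi_n$ from $H(\Phi_n,\Pi_t)$. Say that an assignment has *type $w$* if its restriction to the $\exists$-variables is a restriction of $\rho_w$; no condition is placed on the $\forall$-variables. An *$i$-node* is a node of $G(\pi)$ whose label has type $w$ for some $w\in\{0,1\}^i$. The root is a $0$-node.

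We first show that the proof cannot stop at an early level.

**Lemma 4.3.** *If $i<n-r$, then no $i$-node is a sink.*

**Proof.** Let $a$ have type $w\in\{0,1\}^i$, and let $\Psi$ be a $\Pi_t$ relaxation of $\Phi_n[a]$. We show that $\Psi$ is true.

Suppose that, for every $h>i$, the variable $y_h$ is universal in $\Psi$ and is preceded there by some $z_h\in X'_h$. A relaxation keeps $y_h$ before $z_{h+1}$, so $z_{i+1},y_{i+1},\dots,z_n,y_n$ occur in $\Psi$ in this order. This is impossible, as $n-i>r$.

Hence, for some $h>i$, the variable $y_h$ is assigned by $a$, or is existential in $\Psi$, or precedes all of $X'_h$ in $\Psi$. In each case the existential player knows the value of $y_h$ before she sets any variable of $X'_h$ (in the second case, she fixes it in advance). Extend $w$ to a word $u$ of length $h-1$. The assignments $\sigma_{u0,0}$ and $\sigma_{u1,0}$ both extend $\rho_w$, give opposite values to $y_h$, and otherwise differ only on $X'_h$. She can therefore follow the one that has the right value of $y_h$, and she wins by Lemma 4.2. $\Box$

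We next give a way to find $i$-nodes.

**Lemma 4.4.** *Let $w\in\{0,1\}^i$ with $i\in[n]$. A node whose label agrees with $\sigma_{w,c}$ has an $i$-node among its descendants.*

**Proof.** Apply Lemma 3.1 with $f=\sigma_{w,c}$, obtaining a descendant $v$ with label $a$. If $\mathrm{dom}(a)\preceq y_i$, then $a$ has type $w$, as desired.

Otherwise $v$ is a sink, and $y_i$ is either assigned by $a$ or existential in $\Phi_n[a]$. In any relaxation of $\Phi_n[a]$, the existential player then controls all of $\mathrm{dom}(f)\setminus\mathrm{dom}(a)$, and by Lemma 4.2 she wins by following $f$. This contradicts $a\in H(\Phi_n,\Pi_t)$. $\Box$

**Theorem 4.5.** *If $\pi$ is a tree-like falsity proof of $\Phi_n$ from $H(\Phi_n,\Pi_t)$, then $G(\pi)$ has at least $2^{n-r}$ sinks.*

**Proof.** We show, by downward induction on $i$, that each $i$-node has at least $2^{n-r-i}$ sinks among its descendants. This is trivial for $i\ge n-r$, so let $i<n-r$.

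By passing to a descendant, it suffices to treat an $i$-node $v$ none of whose children is an $i$-node. Let its label $a$ have type $w\in\{0,1\}^i$. By Lemma 4.3, $v$ is not a sink. A step on a $\forall$-variable, or on an $\exists$-variable of level at most $i$, would give a child whose label has type $w$. So $v$ is a resolution node on an $\exists$-variable $z$ of level greater than $i$. We claim that each child of $v$ has an $(i+1)$-node among its descendants.

- Suppose that $z$ has level $i+1$. The extensions $\rho_{w0}$ and $\rho_{w1}$ of $\rho_w$ differ on $z$, so both children are themselves $(i+1)$-nodes.

- Suppose that $z$ has a greater level. Choose $b$ so that $a$ does not map $y_{i+1}$ to $b$. Then $a$ agrees with both $\sigma_{wb,0}$ and $\sigma_{wb,1}$, and these differ on $z$. So the label of each child agrees with one of them, and Lemma 4.4 applies.

The subtrees of the two children are disjoint, and by induction each contains at least $2^{n-r-i-1}$ sinks. $\Box$

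Since $r$ depends only on $t$, Proposition 4.1 and Theorem 4.5 give the separation.

**Theorem 4.6.** *The sentences $\Phi_n$ have QU-resolution proofs of linear size, whereas their proofs in tree-like relaxing QU-res must have size $\Omega(2^n)$.*

## 5 A tight lower bound for *relaxing QU-res*

Chen's second family is
$$\Theta_n\;=\;\exists x_1\forall y_1\cdots\exists x_n\forall y_n:\ \sum_{i=1}^n(x_i+y_i)\not\equiv n \pmod 3 .$$
The condition is represented by a circuit of polynomial size, for instance one that maintains the running sum modulo 3. The sentence is false, since the universal player can answer $y_i=1-x_i$.

We show that each axiom mentions almost all of the $\exists$-variables.

**Lemma 5.1.** *Each $a\in H(\Theta_n,\Pi_t)$ leaves at most $r$ of the variables $x_1,\dots,x_n$ unassigned.*

**Proof.** Let $\Psi$ be a false $\Pi_t$ relaxation of $\Theta_n[a]$. Write its quantifier string as $U(\exists\forall)^s$ with $s$ maximal. If $U$ is empty or is a single $\forall$, then $\Psi$ has just $s\le r$ existential variables, and the lemma follows. Otherwise, by maximality, $U$ ends with $\forall\forall$ or with $\exists$. We exclude both cases.

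Suppose that $U$ ends with $\forall\forall$. If $y_i$ is universal in $\Psi$ and $i<n$, then $\mathrm{dom}(a)\preceq y_i$, so $x_{i+1}$ occurs in $\Psi$, and it occurs after $y_i$. Hence, in any suffix of the quantifier string, the symbols $\forall$ outnumber the symbols $\exists$ by at most one. The suffix $\forall\forall(\exists\forall)^s$ violates this.

Suppose that $U$ ends with $\exists$. After $U$ has been played, and after each subsequent pair $\exists\forall$, put
$$d=(S+q-n)\bmod 3,$$
where $S$ is the sum of all values set so far (including those of $a$) and $q$ is the number of pairs remaining. The existential player can use the last move of $U$ to make $d\in\{1,2\}$. In each pair she then plays $2-d$. If the reply is $b$, the new value of $d$ is
$$d+(2-d)+b-1=1+b\in\{1,2\}.$$
At the end $q=0$, so $S\not\equiv n \pmod 3$. Thus $\Psi$ is true, a contradiction. $\Box$

**Theorem 5.2.** *Each falsity proof of $\Theta_n$ from $H(\Theta_n,\Pi_t)$ uses at least $2^{n-r}$ distinct axioms. Hence the proofs of $\Theta_n$ in relaxing QU-res must have size $\Omega(2^n)$.*

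**Proof.** By Lemma 3.1, applied at the root, each of the $2^n$ assignments with domain $\{x_1,\dots,x_n\}$ agrees with the label of a sink. By Lemma 5.1, each such label agrees with at most $2^r$ of them. $\Box$

The bound is attained, as is shown in Appendix B.

**Proposition 5.3.** *For $n\ge r$, the sentence $\Theta_n$ has a tree-like falsity proof from $H(\Theta_n,\Pi_t)$ with exactly $2^{n-r}$ sinks.*

## 6 Discussion

Theorem 5.2 and Proposition 5.3 measure exactly what the oracle contributes on the sentences $\Theta_n$. Raising $t$ by two halves the number of axioms needed, until one axiom suffices, and the reuse of derived clauses does not lower this number.

For the sentences $\Phi_n$, we do not claim that the bound is optimal. Unfolding the derivation of Appendix A into a tree gives size $O(3^n)$, and the arguments here leave open where the tree-like complexity lies between $2^n$ and $3^n$.

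## A Proof of Proposition 4.1

**Proof.** The derivation is that of [7]. Put $D_{h,j}=x_{h,j,0}\vee x_{h,j,1}$ and $E_{h,j}=x'_{h,j,0}\vee x'_{h,j,1}$. The clauses $D_{n,0}$ and $D_{n,1}$ are in $(B)$. For $h=n,\dots,1$, perform the following two steps.

1. For each $j$, resolve $D_{h,j}$ with the two clauses of $(T_h)$ that have this $j$, obtaining $(y_h\ne j)\vee E_{h,j}$. Eliminate $y_h$ to obtain $E_{h,j}$.

2. For each $j$ and $k$, resolve $E_{h,1}$ with the two clauses of $(C_h)$ that have this $j$ and $k$, obtaining $\neg x'_{h,0,k}\vee D_{h-1,j}$. For each $j$, resolve $E_{h,0}$ with the two resulting clauses to obtain $D_{h-1,j}$.

Finally, resolve $D_{0,0}$ with $\neg x_{0,0,0}$ and $\neg x_{0,0,1}$ to obtain the empty clause. Each level contributes a constant number of clauses. $\Box$

## B Proof of Proposition 5.3

**Proof.** Let $A_m$ be the set of the $2^m$ assignments to $x_1,y_1,\dots,x_m,y_m$ in which $y_i=1-x_i$ for all $i\in[m]$. For $a\in A_{n-r}$, the sentence $\Theta_n[a]$ is false, since the universal player can continue to answer $y_i=1-x_i$. Its quantifier string is $(\exists\forall)^r$, which is $\Pi_t$ because $2r+1\le t$. Thus $A_{n-r}\subseteq H(\Theta_n,\Pi_t)$.

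Each member of $A_{m-1}$ is derived from its two extensions in $A_m$ by eliminating $y_m$ from both and resolving on $x_m$. This gives a tree-like derivation of the empty clause, the only member of $A_0$, with one sink for each member of $A_{n-r}$. $\Box$
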